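\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent{\bf Proof.}\ }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{The Type-Changing and the Electrically Dominated\\ Force-Free Electromagnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A foliation of spacetime by non-null surfaces is known to carry a force-free field exactly when a 1-form built from its mean curvatures is closed. We go beyond this result in two ways. First, we allow the leaves to change causal type. If they become null only to finite order, closedness on the non-null set alone produces a smooth field across the null set. Examples show that the finite order hypothesis cannot be dropped. Second, we solve the closedness condition in the electrically dominated case, where the Cauchy problem is ill posed. In every smooth spacetime, every spacelike 2-plane is tangent to a local foliation by field sheets. The field and its current can be prescribed at a point, as can any finite Taylor polynomial compatible with the field equations. No symmetry or analyticity is assumed.
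\end{abstract}

\maketitle

\section{Introduction}

Force-free electrodynamics (FFE) is the standard model for the magnetospheres of pulsars (\cite{GJ69}) and black holes (\cite{BZ77}). Its geometric study rests on the observation of Carter (\cite{Carter79}) and Uchida (\cite{Uchida}) that the kernel of the field is tangent to a foliation by surfaces, called field sheets by Gralla and Jacobson (\cite{GT14}). Comp\`ere, Gralla and Lupsasca (\cite{CGL16}) noted that the sheets determine a magnetically dominated field, and they found the equation for the foliation in the stationary, axisymmetric case.

In \cite{M1}, Menon gave the conditions on a general foliation in an adapted chart, treating the null and non-null cases separately. The null case was put in geometric form in \cite{M2} and developed further in \cite{MA26}. The main theorem of \cite{M3} settles the non-null case. A Lorentzian or Riemannian foliation is locally a foliation by field sheets if and only if
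\begin{equation}
d(H+\tilde H)^\flat=0\;,
\label{crit}
\end{equation}
where $H$ and $\tilde H$ are the mean curvature fields of the leaves and of their orthogonal distribution.

This leaves two questions. The first concerns foliations that change type, for which $H$ and $\tilde H$ are undefined wherever the leaves are null. In \cite{M1} a class of fields was shown to diverge in the null limit, and it was argued that a smooth transition would require further restrictions. Explicit smooth transitions have since been found by Adhikari, Menon and Medvedev (\cite{AMM24}) and by Sanchez Sanchez (\cite{SS26}); see also \cite{A25}. These works give examples, but no criterion that decides whether a given foliation supports such a field.

The second question is whether eq.(\ref{crit}) has any solution in a given spacetime. The existence theorems of \cite{M1} and \cite{M3} assume that the foliation is already at hand. In the magnetically dominated case one can appeal to the hyperbolicity of FFE (\cite{K02}, \cite{PM13}, \cite{CR16}). Hyperbolicity is lost in the electrically dominated case, and recent work on that breakdown continues the evolution with null fields instead (\cite{Miz26}). The electrically dominated solutions known to us rely on a special form of the metric, or on analyticity through the Cauchy--Kovalevskaya theorem.

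In this paper, we address both questions. Theorem \ref{thmtype} shows that no further restriction is needed where the leaves become null to finite order, and it identifies the one extra condition needed on a regular hypersurface of null leaves. Theorem \ref{thmexist} constructs electrically dominated fields in an arbitrary smooth spacetime. Its proof splits the linearized equation into an elliptic problem on each leaf and a wave equation across the leaves. We then give a necessary and sufficient condition for global existence, and close with examples that test the hypotheses.

\section{The Basic Equations}

Spacetime is a smooth connected 4-manifold ${\cal M}$ with a smooth metric $g$ of signature $(-1,1,1,1)$. For a 2-form $\omega$, set
$$N[\omega]=\tfrac12\,\omega_{\mu\nu}\omega^{\mu\nu}\;,\qquad \kappa[\omega]_\nu=\omega_{\nu\rho}\nabla_\mu\omega^{\mu\rho}\;.$$
Up to sign, $\kappa$ is the Lorentz force density. A closed 2-form $F$ is force-free if $\kappa[F]=0$. As in \cite{M3}, we consider simple 2-forms. Such a field is magnetically dominated, null or electrically dominated according as $N[F]$ is positive, zero or negative.

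Let ${\cal F}$ be a smooth 2-dimensional foliation, with no assumption on its causal type. An adapted chart has coordinates $x^A$, $A=0,1$, that label the leaves and coordinates $y^a$, $a=2,3$, along them. A {\it flux form} is a locally defined closed 2-form without zeros whose kernel is $T{\cal F}$. One example is $\omega=dx^0\wedge dx^1$, and every other is locally $f\omega$ with $f=f(x^0,x^1)\neq0$. Conversely, a closed simple 2-form without zeros can be written locally as $dx^0\wedge dx^1$ (\cite{GT14}). We write $N$ and $\kappa$ when the flux form is understood. Note that $\kappa$ annihilates $T{\cal F}$.

The {\it null set} ${\cal N}=\{N=0\}$ consists of the points at which the leaves are degenerate. Off ${\cal N}$, let $P^\top$ and $P^\perp$ be the projections tangent and normal to the leaves. Take orthonormal frames $\{e_a\}$ and $\{e_A\}$ of the two distributions, and define
$$2H=\sum_a g(e_a,e_a)\,P^\perp\nabla_{e_a}e_a\;,\qquad 2\tilde H=\sum_A g(e_A,e_A)\,P^\top\nabla_{e_A}e_A\;.$$
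The sum $H+\tilde H$ agrees with that of \cite{M3} in both signatures.

\begin{definition}
A regular field for ${\cal F}$ is a force-free flux form. We call ${\cal F}$ a field sheet foliation if every point has a neighborhood that carries a regular field.
\end{definition}

\section{The Geometry of the Type-Changing Force-Free Field}

We begin with a lemma. Its first identity is the chart equation of \cite{M1} in covariant form, and its second contains the criterion of \cite{M3}.

\begin{lemma}
Let $\omega$ be a flux form, and let $f$ be constant on the leaves. Then
\begin{equation}
\kappa[f\omega]=f^2\kappa+fN\,df\;.
\label{scale}
\end{equation}
Off ${\cal N}$,
\begin{equation}
\frac{\kappa}{N}=\frac12\,d\ln|N|-2(H+\tilde H)^\flat\;.
\label{kH}
\end{equation}
\end{lemma}

\begin{pf}
Substituting $\omega=dx^0\wedge dx^1$ shows that $\omega_{\nu\rho}\omega^{\mu\rho}\partial_\mu x^A=N\partial_\nu x^A$. Hence $\omega_{\nu\rho}\omega^{\mu\rho}\partial_\mu f=N\partial_\nu f$ for every flux form, and eq.(\ref{scale}) follows from the product rule.

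Since $\omega$ is closed, $\kappa$ is the divergence of $T_{\mu\nu}=\omega_{\mu\rho}\omega_\nu{}^\rho-\frac12Ng_{\mu\nu}$. Off ${\cal N}$ we have $T=\frac12NI$, where $I=P^\perp-P^\top$. Expanding the projections in the frames above, the normal part of ${\rm div}\,P^\top$ is $2H$ and the tangential part of ${\rm div}\,P^\perp$ is $2\tilde H$. Since the two divergences sum to zero, ${\rm div}\,I=4(\tilde H-H)$. Therefore
$$\kappa^\sharp=\tfrac12\,I\,\nabla N+2N(\tilde H-H)\;.$$
Apply $I$, which fixes $\kappa^\sharp$ and $H$ and reverses $\tilde H$. This gives eq.(\ref{kH}).
\end{pf}

\begin{definition}
A point $p$ is of finite order if the restriction of $N$ to the leaf through $p$ has a non-zero Taylor series at $p$. Otherwise it is of infinite order. The foliation is admissible if $dN\neq0$ at every point of infinite order.
\end{definition}

Changing the flux form multiplies $N$ by $f^2$, so these notions depend only on $g$ and ${\cal F}$. By eq.(\ref{scale}), the same is true of the vanishing of $\kappa$ at a point of ${\cal N}$. Non-null points are of finite order. At a null point of finite order, the set ${\cal N}$ may be singular, and the leaf may be tangent to it. We can now state our first main result.

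\begin{theorem}
\label{thmtype}
An admissible foliation is a field sheet foliation if and only if
\begin{itemize}
\item[(i)] $d(H+\tilde H)^\flat=0$ on ${\cal M}\setminus{\cal N}$, and
\item[(ii)] $\kappa=0$ at every point of infinite order.
\end{itemize}
In particular, (i) alone is necessary and sufficient when all points are of finite order. On a connected open set, a regular field is unique up to a constant factor.
\end{theorem}

\begin{pf}
For necessity, take the regular field itself as the flux form. Then $\kappa=0$, which gives (ii), and eq.(\ref{kH}) gives (i).

Now assume (i) and (ii). Work in an adapted chart, and on the open set ${\cal M}\setminus{\cal N}$ put
$$\zeta=\kappa/N=\zeta_A\,dx^A\;.$$
By (i) and eq.(\ref{kH}), $\zeta$ is closed. The $dy^a\wedge dx^A$ components of $d\zeta=0$ read $\partial_a\zeta_A=0$. We claim that $\zeta$ extends smoothly across ${\cal N}$.

Let $p$ be a null point of finite order. After a linear change of the $y^a$, there is an $m\geq1$ such that $\partial_2^mN\neq0$ on a neighborhood $U$ of $p$. In particular, $U\setminus{\cal N}$ is dense in $U$. Differentiating $\kappa_A=N\zeta_A$ on $U\setminus{\cal N}$, and using $\partial_2\zeta_A=0$, we obtain
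\begin{equation}
\zeta_A=\frac{\partial_2^m\kappa_A}{\partial_2^mN}\;.
\label{ext}
\end{equation}
The right side is smooth on all of $U$, and this is the required extension. By continuity $\kappa=N\zeta$ on $U$, so $\kappa(p)=0$. Together with (ii), this shows that $\kappa$ vanishes on all of ${\cal N}$.

Next, let $p$ be of infinite order. Since $dN(p)\neq0$, we may use $N$ as a coordinate near $p$. A smooth function that vanishes on $\{N=0\}$ is a smooth multiple of $N$, so $\zeta$ extends here as well. Once again the non-null set is dense near $p$.

By density, the extension is closed and annihilates $T{\cal F}$. Locally, then, $\zeta=-d\phi$ with $\phi$ constant on the leaves. Eq.(\ref{scale}) gives $\kappa[e^\phi\omega]=e^{2\phi}(\kappa+Nd\phi)=0$, so $e^\phi\omega$ is a regular field.

Finally, if $F$ and $fF$ are both regular, eq.(\ref{scale}) gives $N\,df=0$. By density, $df=0$.
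\end{pf}

\begin{corollary}
Let $g$ and ${\cal F}$ be real analytic, and suppose that no leaf is null at all of its points. Then ${\cal F}$ is a field sheet foliation if and only if eq.(\ref{crit}) holds on ${\cal M}\setminus{\cal N}$.
\end{corollary}

\begin{pf}
Leaves are connected. By the identity theorem, a leaf containing a point of infinite order would lie in ${\cal N}$.
\end{pf}

Thus, in the analytic case, a foliation that obeys eq.(\ref{crit}) can fail to carry a regular field only along leaves that are entirely null. This agrees with the singularity theorem of \cite{M1}, whose hypotheses make $N$ constant on each leaf.

\section{Existence of the Electrically Dominated Force-Free Field}

We now turn to solving eq.(\ref{crit}). Fix $p\in{\cal M}$, and let $F_0$ be a closed simple 2-form near $p$ with $N[F_0](p)<0$. We look for a force-free field close to $F_0$.

The construction uses some familiar tools. The action principle for FFE is found in \cite{Uchida} and \cite{GT14}. Separating a compressional square in the second variation is modeled on the energy principle of magnetohydrodynamics (\cite{BFKK}). The Nash--Moser theorem has long been used for local existence problems in geometry, as in \cite{BGY}. The main new step is the inversion of the linearized operator in lemma \ref{lemtame}.

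\subsection{The Equation for the Field Sheets}

After multiplying $F_0$ by a constant, we can choose coordinates $z=(x^A,y^a)$ centered at $p$ such that
$$F_0=\omega=dx^0\wedge dx^1\;,\qquad g(0)=\eta={\rm diag}(-1,1,1,1)\;.$$
Write $t=x^0$, and let $|z|$ be the Euclidean norm. Let $\beta$ be a smooth cutoff that is supported in $|z|<1$ and equals $1$ on $|z|\leq1/2$. For small $|\epsilon|$, define
$$(g_\epsilon)_{\mu\nu}(z)=\eta_{\mu\nu}+\beta(z)\big[g_{\mu\nu}(\epsilon z)-\eta_{\mu\nu}\big]\;.$$
We regard $g_\epsilon$ as a metric on $\mathbb R\times\mathbb T^3$ by making $x^1,y^2,y^3$ periodic with period $2\pi$. It is smooth in $(\epsilon,z)$, and $g_0=\eta$. For $\epsilon\neq0$, it is homothetic near the origin to $g$ near $p$. The force-free condition is invariant under homotheties, so it suffices to treat one such $g_\epsilon$.

Let $\Omega=[-2,2]\times\mathbb T^3$. Let ${\cal X}$ be the space of smooth $\mathbb R^2$-valued functions on $\Omega$ that vanish to infinite order at $t=-2$, graded by the $C^n$ norms. For $\xi\in{\cal X}$ small in $C^1$, set
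$$X^A=x^A+\xi^A(x,y)\;,\qquad\Phi(x,y)=(X,y)\;,\qquad G=\Phi^*g_\epsilon\;.$$
The map $\Phi$ is a local diffeomorphism. Our candidate field is $F=\Phi_*\omega$, which is closed and simple. Its sheets are the graphs $y\mapsto X(x,y)$.

By Jacobi's identity for minors, $N[F]\circ\Phi=\det(G^{AB})=\det(G_{ab})/\det G$. The Maxwell Lagrangian density is therefore
\begin{equation}
{\cal L}=-\frac12N\sqrt{|\det G|}=\frac WJ\;,\qquad W=\frac{\det(G_{ab})}{2\sqrt{|\det g_\epsilon|}\circ\Phi}\;,\qquad J=\det(\partial_BX^A)\;.
\label{lag}
\end{equation}
The essential point is that $W$ contains derivatives of $X$ only in the $y$ directions.

A variation $v$ of $\xi$ with small support changes $F$ by $-d(i_VF)$, where $V=v^A\partial/\partial X^A$. After an integration by parts, the action changes by $-\int\kappa[F](V)\,d{\rm vol}$. So the Euler--Lagrange expression of ${\cal L}$ is
\begin{equation}
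E_A=-\sqrt{|\det G|}\;\;\kappa[F](\partial/\partial X^A)\circ\Phi\;.
\label{EL}
\end{equation}
The form $\kappa[F]$ annihilates the sheets, and the vectors $\partial/\partial X^A$ span a complement to them. Hence $F$ is force-free exactly where $E=0$.

To remove the zero modes on the periodic leaves, fix a smooth function $\chi(y)\geq0$ on $\mathbb T^2$ that vanishes for $|y|\leq1$ but not identically. Define
$${\cal P}(\epsilon,\xi)_A=E_A+\chi\,\eta_{AB}\,\xi^B\;.$$
The added term has no effect near the origin. Since $g_\epsilon$ is flat near $t=-2$, the operator ${\cal P}$ takes values in ${\cal X}$. Also ${\cal P}(0,0)=0$.

\subsection{The Linearized Equation}

Let $L=\partial_\xi{\cal P}(\epsilon,\xi)$. In what follows, adjoints are taken with respect to the coordinate measure and the Euclidean product on $\mathbb R^2$.

\begin{lemma}
\label{lemsplit}
For small $(\epsilon,\xi)$,
\begin{equation}
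L=D^*D+{\cal K}\;.
\label{split}
\end{equation}
Here $D$ is a first order operator from $\mathbb R^2$-valued to scalar functions, and ${\cal K}$ is the symmetric operator associated with a quadratic form in $(v,\partial_av)$. In particular, ${\cal K}$ differentiates only along the leaves. The coefficients $c$ of $D$ and of this form are smooth functions of $\epsilon$, $z$ and the 3-jet of $\xi$. At $(\epsilon,\xi)=(0,0)$ they take the values $c_0$ given by
$$D_0v=\partial_Av^A\;,\qquad({\cal K}_0v)_A=\eta_{AB}(-\nabla_y^2+\chi)v^B\;.$$
\end{lemma}

\begin{pf}
The operator $L$ is formally self-adjoint, and $\int v\cdot Lv$ is the second variation of $\int({\cal L}+\frac12\chi\,\eta_{AB}\xi^A\xi^B)$ for $v$ supported in the interior of $\Omega$. It suffices to compute this quadratic form.

Let primes denote derivatives along $\xi+sv$ at $s=0$. Let $Z_A$ denote $\partial/\partial X^A$ at fixed $y$. The $Z_A$ commute and are divergence free for the measure $J\,d^4z$. With $\Theta=Z_Av^A$, we have
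$$J'=J\Theta\;,\qquad J''=J\big(\Theta^2-Z_Av^B\,Z_Bv^A\big)=J\,Z_A\big(v^A\Theta-v^BZ_Bv^A\big)\;.$$
Putting $Y=W/J^2$,
$${\cal L}''=\frac{W''}J-\frac{2W'}J\,\Theta+\frac{2W}J\,\Theta^2-YJ''\;.$$
Two integrations by parts give
$$-\int YJ''=\int J\,(Z_AY)\big(v^A\Theta-v^BZ_Bv^A\big)=\int J\big(2\Theta\,v^AZ_AY+v^Av^BZ_AZ_BY\big)\;.$$
Set $m=2W/J>0$ and $\ell=Jv^AZ_AY-W'/J$. Completing the square, we get $\int v\cdot Lv=\int\big[(Dv)^2+K\big]$, where
$$Dv=m^{1/2}\Theta+m^{-1/2}\ell\;,\qquad K=\frac{W''}J+Jv^Av^BZ_AZ_BY+\chi\,\eta_{AB}v^Av^B-\frac{\ell^2}m\;.$$
Since $W'$ and $W''$ involve only $v$ and $\partial_av$, so does $K$. At $(0,0)$ we have $J=m=1$, $Y=1/2$, $W'=0$ and $W''=\sum_a\eta_{AB}\,\partial_av^A\partial_av^B$. This gives the stated values.
\end{pf}

\begin{lemma}
\label{lemtame}
There is a $\delta>0$ such that every operator of the form (\ref{split}) with smooth coefficients and $\|c-c_0\|_{C^4}\leq\delta$ is a bijection of ${\cal X}$. Its inverse obeys
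\begin{equation}
\|L^{-1}S\|_{C^n}\leq C_n\big(\|S\|_{C^{n+3}}+\|c\|_{C^{n+6}}\|S\|_{C^1}\big)\;,\qquad n\geq0\;,
\label{tame}
\end{equation}
with $C_n$ independent of $c$ and $S$.
\end{lemma}

\begin{pf}
{\it Step 1: inversion along the leaves.} Let $\langle\cdot,\cdot\rangle$ be the $L^2(\mathbb T^3)$ product at fixed $t$, and define
$$\|w\|_\pm=\big\|(1-\nabla_y^2)^{\pm1/2}w\big\|_{L^2(\mathbb T^3)}\;,\qquad|w|^\pm_n(t)=\sum_{|\gamma|\leq n}\|\partial^\gamma w(t)\|_\pm\;.$$
Here $\partial^\gamma$ includes derivatives in all four variables. The norms $\|\cdot\|_\pm$ are dual to each other, and multiplication by a $C^1$ function is bounded in both. Also
\begin{equation}
\langle w,w\rangle=\|w\|_-^2+\sum_a\|\partial_aw\|_-^2\;.
\label{norms}
\end{equation}

The operator $-\nabla_y^2+\chi$ is coercive on $H^1(\mathbb T^2)$. It therefore has an inverse $R_0$, and $\langle R_0w,w\rangle$ is equivalent to $\|w\|_-^2$. For small $\delta$, a Neumann series inverts ${\cal K}:H^1(\mathbb T^2)\to H^{-1}(\mathbb T^2)$ for each value of $(x^0,x^1)$. The inverse $R$ is symmetric. As a map from $\|\cdot\|_-$ to $\|\cdot\|_+$, it is within $O(\delta)$ of ${\rm diag}(-R_0,R_0)$.

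By difference quotients, $[\partial_\mu,R]=-R\,[\partial_\mu,{\cal K}]\,R$, and this commutator is bounded between the same norms. Iterating, $R$ maps ${\cal X}$ into itself. In particular,
\begin{equation}
\|DRS\|_+\leq C|RS|_1^+\leq C|S|_1^-\;.
\label{DRS}
\end{equation}

{\it Step 2: the energy estimate.} Let $\Pi$ be either the identity or the orthogonal projection onto the trigonometric polynomials on $\mathbb T^3$ of some bounded degree. Consider smooth functions that vanish to infinite order at $t=-2$ and satisfy
\begin{equation}
{\cal K}v+D^*q=S\;,\qquad q=\Pi(Dv+f)\;.
\label{sys}
\end{equation}
When $\Pi=1$ and $f=0$, this is the equation $Lv=S$. Put $e_n=|q|^-_{n+1}+|v|_n^+$. We claim that, uniformly in $\Pi$,
\begin{equation}
e_0(t)\leq C\int_{-2}^t\big(|S|_1^-+|f|_0^+\big)\,dt'\;.
\label{base}
\end{equation}

Let $w=RD^*q$. Then $v=RS-w$, and
\begin{equation}
q+\Pi Dw=\Pi(f+DRS)\;.
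\label{wave}
\end{equation}
Let a dot denote $\partial_t$. Write $D^*q=-a\dot q+Bq$, where $a$ is an $\mathbb R^2$-valued function and $B$ is a first order operator on $\mathbb T^3$. Then $Dw=\partial_t(a\cdot w)+B^*w$. Set $\alpha=a\dot q$ and $\sigma=Bq$, so that $w=R(\sigma-\alpha)$. Each of
$$\|\alpha\|_-\;,\quad\|\sigma\|_-\;,\quad\|\dot a\dot q\|_-\;,\quad\|\dot Bq\|_-\;,\quad\|w\|_+$$
is at most $C|q|_1^-$. Writing $\simeq$ for equality up to terms bounded by $C(|q|_1^-)^2$, we find
\begin{align*}
\langle Dw,\dot q\rangle&=\langle\dot w,\alpha\rangle+\langle w,\dot a\dot q\rangle+\langle w,\dot\sigma-\dot Bq\rangle\\
&\simeq\langle R(\dot\sigma-\dot\alpha),\alpha\rangle+\langle R(\sigma-\alpha),\dot\sigma\rangle\\
&\simeq\tfrac12\,\partial_t\big(\langle R\sigma,\sigma\rangle-\langle R\alpha,\alpha\rangle\big)\;.
\end{align*}
The mixed terms cancel because $R$ is symmetric. Pair eq.(\ref{wave}) with $\dot q=\Pi\dot q$. This gives
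$$\tfrac12\dot{\cal E}\simeq\langle f+DRS,\dot q\rangle\;,\qquad{\cal E}=\langle q,q\rangle+\langle R\sigma,\sigma\rangle-\langle R\alpha,\alpha\rangle\;.$$

When $c=c_0$, we have $\alpha=(\dot q,0)$ and $\sigma=(0,-\partial_1q)$, and so
$${\cal E}=\langle q,q\rangle+\langle R_0\partial_1q,\partial_1q\rangle+\langle R_0\dot q,\dot q\rangle\;.$$
It is the Lorentzian signature normal to the leaves that makes the last term positive. By eq.(\ref{norms}), this expression is equivalent to $(|q|_1^-)^2$. For general $c$ it changes by $O(\delta)(|q|_1^-)^2$, so the equivalence persists for small $\delta$. With eq.(\ref{DRS}), we obtain
$$\dot{\cal E}\leq C{\cal E}+C\big(|f|_0^++|S|_1^-\big){\cal E}^{1/2}\;.$$
Gronwall's inequality now bounds $|q|_1^-$ as claimed. Finally, $\|v\|_+\leq C(\|S\|_-+|q|_1^-)$ and $\|S(t)\|_-\leq\int_{-2}^t|S|_1^-\,dt'$. This proves eq.(\ref{base}).

{\it Step 3: higher derivatives.} Take $f=0$. Since $\Pi$ commutes with derivatives, the pair $(\partial^\gamma v,\partial^\gamma q)$ solves eq.(\ref{sys}) with sources
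$$S_\gamma=\partial^\gamma S-[\partial^\gamma,{\cal K}]v-[\partial^\gamma,D^*]q\;,\qquad f_\gamma=[\partial^\gamma,D]v\;.$$
Let a superscript $(i)$ indicate that the coefficients of an operator have been differentiated $i$ times. Since ${\cal K}$ is in divergence form,
$$|{\cal K}^{(i)}w|_1^-+|D^{(i)}w|_0^+\leq C\|c\|_{C^{i+1}}|w|_1^+\;,\qquad|D^{*(i)}w|_1^-\leq C\|c\|_{C^{i+3}}|w|_2^-\;.$$
For $|\gamma|\leq n$, each commutator term has $i\geq1$ derivatives on the coefficients and at most $n-i$ additional derivatives on $v$ or $q$. Its contribution to $|S_\gamma|_1^-+|f_\gamma|_0^+$ is thus at most $C\|c\|_{C^{i+3}}\,e_{n-i+1}$. With $b_n=\|c\|_{C^{n+4}}$ and $s_n=\|S\|_{C^{n+1}}$, eq.(\ref{base}) yields
$$e_n(t)\leq C_n\int_{-2}^t\Big(s_n+\sum_{j=1}^nb_{n-j}\,e_j\Big)dt'\;.$$
As $b_0$ is bounded, Gronwall's inequality removes the term $j=n$. The interpolation inequalities for $C^n$ norms give
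$$b_{n-j}\,b_j\leq C_nb_n\;,\qquad b_{n-j}\,s_j\leq C_n(s_n+b_ns_0)\;.$$
By induction on $n$,
\begin{equation}
\sup_te_n\leq C_n(s_n+b_ns_0)\;.
\label{high}
\end{equation}

{\it Step 4: existence and uniqueness.} For $\Pi$ of finite rank and $f=0$, eq.(\ref{wave}) is a linear second order system of ordinary differential equations for $q\in{\rm ran}\,\Pi$. Its leading term is $-\Pi\,a\cdot R(a\ddot q)$, and the matrix of this term is positive definite for small $\delta$. Solve the system with zero data at $t=-2$, and set $v=R(S-D^*q)$. Both $q$ and $v$ are smooth, and they vanish to infinite order at $t=-2$ because $S$ does.

By eq.(\ref{high}) and Sobolev embedding on $\mathbb T^3$, these solutions are bounded in every $C^n(\Omega)$, uniformly in $\Pi$. As $\Pi\to1$, a subsequence converges to a solution $v\in{\cal X}$ of $Lv=S$. It is unique by eq.(\ref{base}). Since $\|v\|_{C^n}\leq C_n\sup_te_{n+2}$, eq.(\ref{high}) gives eq.(\ref{tame}).
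\end{pf}

\subsection{The Existence Theorem}

We use the Nash--Moser theorem in Hamilton's form (\cite{Ham82}, theorems III.1.1.1 and II.3.1.1). Consider a smooth tame map from an open subset of a tame Fr\'echet space into another such space. Suppose that its derivative is invertible at every point, and that the family of inverses is continuous and tame. Then the map has smooth local inverses.

\begin{theorem}
\label{thmexist}
Let $({\cal M},g)$ be any smooth spacetime, let $p\in{\cal M}$, and let $k\geq1$. Let $F_0$ be a closed simple 2-form near $p$ that is electrically dominated at $p$. There is a smooth, simple, electrically dominated force-free field near $p$ with the same $k$-jet at $p$ as $F_0$ if and only if the $(k-1)$-jet of $\kappa[F_0]$ vanishes at $p$.
\end{theorem}

\begin{pf}
Necessity is clear, since $\kappa$ is a first order expression. For sufficiency, we first invert ${\cal P}$ and then adjust the jet.

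The space $C^\infty(\Omega,\mathbb R^2)$ is tame, as is the space $C_0^\infty(\Omega,\mathbb R^2)$ of functions vanishing to infinite order on the whole boundary (\cite{Ham82}, section II.1.3). Choose smooth $\rho_1(t)$ and $\rho_2(t)$ with $\rho_1^2+\rho_2^2=1$, with $\rho_1=0$ near $t=2$ and $\rho_2=0$ near $t=-2$. The maps $\xi\mapsto(\rho_1\xi,\rho_2\xi)$ and $(w_1,w_2)\mapsto\rho_1w_1+\rho_2w_2$ exhibit ${\cal X}$ as a tame direct summand of $C_0^\infty\times C^\infty$. So ${\cal X}$ is tame.

Nonlinear differential operators are smooth tame maps (\cite{Ham82}, section II.2.2). This applies to ${\cal P}$ and to the coefficients $c$. When $|\epsilon|+\|\xi\|_{C^7}$ is small, lemmas \ref{lemsplit} and \ref{lemtame} show that $L$ is invertible with a tame family of inverses. This family is continuous, by eq.(\ref{tame}) and the identity $L_1^{-1}-L_2^{-1}=L_1^{-1}(L_2-L_1)L_2^{-1}$. The derivative of the map
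$$(\epsilon,\xi)\mapsto\big(\epsilon,{\cal P}(\epsilon,\xi)\big)$$
then has the continuous tame inverse $(\epsilon',S)\mapsto\big(\epsilon',L^{-1}(S-\epsilon'\partial_\epsilon{\cal P})\big)$. By the Nash--Moser theorem, ${\cal P}(\epsilon,\xi)=S$ has a solution $\xi$ depending smoothly on $(\epsilon,S)$ near $(0,0)$, with $\xi=0$ at $(0,0)$.

Let $L_0=D_0^*D_0+{\cal K}_0$, and let $L_*$ be the same operator with $\chi$ omitted. It has constant coefficients and is homogeneous of order two. Let ${\cal V}$ be the space of $\mathbb R^2$-valued polynomials in $z$ of degree at most $k+1$. Let ${\cal V}_0$ be the kernel of $L_*$ in ${\cal V}$, and let $\pi:{\cal V}\to{\cal V}_0$ be a projection. For small $\epsilon$ and small $h\in{\cal V}_0$, let $\xi(\epsilon,h)$ be the solution of
\begin{equation}
{\cal P}(\epsilon,\xi)=L_0(\beta h)\;.
\label{forced}
\end{equation}
The right side vanishes for $|z|<1/2$. So each $\xi(\epsilon,h)$ satisfies $E=0$ near the origin.

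Let $\tau(\epsilon,h)\in{\cal V}$ be the Taylor polynomial of $\xi(\epsilon,h)$ at the origin. Differentiating eq.(\ref{forced}) at $(0,0)$ and using the injectivity of $L_0$, we see that $\partial_h\xi(0,0)$ is multiplication by $\beta$. Hence $\partial_h(\pi\tau)(0,0)$ is the identity of ${\cal V}_0$. The finite dimensional implicit function theorem gives a smooth curve $h(\epsilon)$, with $h(0)=0$, along which $\pi\tau=0$.

We claim that $\tau=0$ along this curve. The Taylor polynomial of degree $k-1$ of ${\cal P}(\epsilon,\xi)$ at the origin is a smooth function $\Gamma(\epsilon,\tau)$, and $\partial_\tau\Gamma(0,0)=L_*$. The pair $(\pi,L_*)$ is injective on ${\cal V}$. So the map
$$(\epsilon,\tau)\mapsto\big(\epsilon,\pi\tau,\Gamma(\epsilon,\tau)\big)$$
is an immersion at $(0,0)$, and is injective nearby. It sends $\big(\epsilon,\tau(\epsilon,h(\epsilon))\big)$ to $(\epsilon,0,0)$. By eq.(\ref{EL}) and the hypothesis on $\kappa[F_0]$, it sends $(\epsilon,0)$ to the same point. This proves the claim.

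Fix a small $\epsilon\neq0$ and take $\xi=\xi(\epsilon,h(\epsilon))$. Then $\Phi$ agrees with the identity to order $k+1$ at the origin. Near the origin, $F=\Phi_*\omega$ is force-free for $g_\epsilon$ and has the $k$-jet of $\omega$. Undoing the rescalings gives the required field.
\end{pf}

\begin{corollary}
\label{corplane}
In any smooth spacetime, let $\Sigma\subset T_p{\cal M}$ be a spacelike 2-plane. Let $F_p$ be a 2-form at $p$ with kernel $\Sigma$, and let $j_p\in\Sigma$. There is a smooth force-free field near $p$ with value $F_p$ and current $j_p$ at $p$. In particular, $\Sigma$ is tangent to a local Riemannian foliation that satisfies eq.(\ref{crit}).
\end{corollary}

\begin{pf}
Choose normal coordinates $(x^A,y^a)$ at $p$ in which $F_p=u_0\,dx^0\wedge dx^1$, and take
$$F_0=u_0\,dx^0\wedge\big(dx^1+x^0\,r_a\,dy^a\big)$$
with constants $r_a$. This form is closed and simple. At $p$ we have $\nabla_\mu F_0^{\mu A}=0$ and $\nabla_\mu F_0^{\mu a}=-u_0r_a$. So $\kappa[F_0](p)=0$, and the $r_a$ can be chosen to make the current equal to $j_p$. Apply theorem \ref{thmexist} with $k=1$. The last statement follows from eq.(\ref{kH}).
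\end{pf}

There is no conflict with the failure of hyperbolicity, since we never prescribe arbitrary Cauchy data. Each surface of constant $t$ in $\Omega$ is a union of leaves. Only the scalar $q$ is evolved, and the displacement $v$ is recovered from an elliptic equation on each leaf.

\section{Global Results}

In \cite{M3}, a global non-null field was obtained from the vanishing of the first de Rham cohomology group of ${\cal M}$. We can give a necessary and sufficient condition, and allow changes of type. Recall that ${\cal F}$ is transversely orientable if there is a global 2-form $\nu$, not necessarily closed, whose kernel at every point is $T{\cal F}$.

\begin{theorem}
Let ${\cal F}$ be an admissible foliation satisfying (i) and (ii) of theorem \ref{thmtype}. A global regular field can exist only if ${\cal F}$ is transversely orientable. In that case, for any $\nu$ as above,
$$\lambda=2(H+\tilde H)^\flat-\tfrac12\,d\ln\big|N[\nu]\big|$$
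extends to a smooth closed 1-form on ${\cal M}$. A global regular field exists if and only if $\lambda=d\psi$ for some function $\psi$, and the regular fields are then the non-zero constant multiples of $e^\psi\nu$.
\end{theorem}

\begin{pf}
A global regular field is itself a transverse orientation. Given $\nu$, theorem \ref{thmtype} provides a regular field near each point, which we may write as $\pm e^{\psi_0}\nu$ with $\psi_0$ smooth. Its invariant is $e^{2\psi_0}N[\nu]$. Eq.(\ref{kH}) then gives $d\psi_0=\lambda$ on the dense non-null set. So $\lambda$ extends smoothly and is closed, and it is exact if a global regular field exists. Conversely, if $\lambda=d\psi$, then $\psi-\psi_0$ is locally constant, and $e^\psi\nu$ is regular near every point. Uniqueness follows from theorem \ref{thmtype}.
\end{pf}

\section{Illustrative Examples}

The first example shows the scope of theorem \ref{thmtype}. The other two show that its hypotheses are needed.

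\subsection{Example A}

In Minkowski spacetime, Sanchez Sanchez (\cite{SS26}) showed that
$$F=d\Psi\wedge dy+\Psi\,dt\wedge dx$$
is force-free whenever $\Psi(t,x)$ satisfies $\Psi_{,tt}-\Psi_{,xx}+\Psi=0$. Take $\Psi=x\cos t$ on $|t|<\pi/2$. Then $N=\cos^2t-x^2$, and the leaves are spanned by $\partial_z$ and
$$V=\cos t\,\partial_t+x\sin t\,\partial_x+x\cos t\,\partial_y\;.$$
We find $V(N)=-2\sin t\,(\cos^2t+x^2)$. So the leaves cross ${\cal N}$ transversally when $t\neq0$. At $t=0$, $x=\pm1$, they are tangent to ${\cal N}$, and $V(V(N))=-4$. Every point is of finite order. Eq.(\ref{ext}) applies with $m=1$ at the crossings and with $m=2$ at the tangencies.

\subsection{Example B}

Condition (ii) does not follow from (i). In the Boyer--Lindquist coordinates of a non-extreme Kerr spacetime, let $\rho^2=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2$. For a smooth function $h(r)$ with $|h|<1$, set
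$$\omega=dr\wedge\left[\frac{\rho^2\sqrt{1-h^2}}{\sin\theta}\,d\theta+h\,\big(a\,dt-(r^2+a^2)\,d\varphi\big)\right]\;.$$
The field $\omega/\Delta$ is the force-free solution of \cite{M15}, as written in \cite{M3}. Hence (i) holds. The form $\omega$ has the same expression in ingoing Kerr coordinates, so away from the axis it is a flux form across the future horizon. Direct contraction and eq.(\ref{scale}) give
$$N=\frac{\Delta}{\sin^2\theta}\;,\qquad\kappa=\frac{d\Delta}{\sin^2\theta}\;.$$
The horizon is a union of null leaves on which $dN\neq0$, so the foliation is admissible. However, $\kappa\neq0$ there. Thus the divergence of this solution at the horizon is exactly a failure of (ii).

\subsection{Example C}

Admissibility cannot be dropped, even if every leaf crosses the null set transversally. In Minkowski spacetime, let $w_\pm=t\pm x$, and let $b(w)=e^{-1/w^2}$ with $b(0)=0$. Define
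$$\Psi=\begin{cases}w_-+b(w_+)\;,&w_+\leq0\;,\\ \ln\big(e^{w_-}+b(w_+)\big)\;,&w_+\geq0\;,\end{cases}\qquad\qquad\omega=d\Psi\wedge dy\;.$$
Since $b$ vanishes to infinite order at $0$, the function $\Psi$ is smooth, and $\omega$ is a flux form. The invariant $N=-4\,\partial_+\Psi\,\partial_-\Psi$ vanishes only on the hyperplane $w_+=0$. It changes sign there, and each leaf is transverse to this hyperplane.

For $w_+<0$, the function $\Psi$ solves the wave equation, so $\omega$ is a vacuum field. For $w_+>0$, the same is true of $e^\Psi$ and $e^\Psi\omega$. Hence (i) holds, and (ii) holds by continuity. Now let $f\omega$ be a regular field near a point of the hyperplane. By uniqueness, $f$ is constant on one side and is a multiple of $e^\Psi$ on the other. These cannot match along $w_+=0$, where $\Psi=w_-$. So no regular field exists.

\section{Conclusion}

The mean curvature criterion of \cite{M3} remains necessary and sufficient when the leaves change type to finite order, although the mean curvatures themselves are undefined at the transition. On a regular hypersurface of null leaves, the condition $\kappa=0$ must be added. For admissible foliations, the only global obstructions are transverse orientability and the periods of one closed 1-form.

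We have also shown that the criterion can be met by Riemannian foliations in every smooth spacetime, through any spacelike plane and with any current tangent to it. More generally, every electrically dominated approximate solution agrees, to its order of accuracy, with a true solution. This is a statement about the field equations, and we make no claim that a plasma can sustain such fields.

Two problems remain. Theorem \ref{thmtype} does not cover points of infinite order at which $dN=0$, although open null regions are treated in \cite{M2} and \cite{MA26}. Theorem \ref{thmexist} does not construct type-changing fields in an arbitrary smooth spacetime. There the equation along the leaves is of mixed type, and lemma \ref{lemtame} would have to be replaced by a different estimate.

\end{document}
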